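# Residual diffusivity for Bernoulli maps: a short proof without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooperman, Iyer and Nolen computed the vanishing-noise limit of the asymptotic variance of a noisy expanding Bernoulli map, assuming that the map is piecewise $C^1$ and exponentially mixing. We give a short, self-contained proof: take the variance of both sides of the corrector equation, then apply the Cauchy–Schwarz inequality. The proof needs neither assumption, allows any initial law with finite second moment, and gives an explicit error bound that is independent of the map and the dimension.

## 1. The result

Let $Q=[0,1)^d$, and write $x=\lfloor x\rfloor+\{x\}$ with $\lfloor x\rfloor\in\mathbb Z^d$ and $\{x\}\in Q$. "Periodic" means $\mathbb Z^d$-periodic. Let $\varphi:\mathbb R^d\to\mathbb R^d$ be a Borel map whose displacement $\varphi(x)-x$ is bounded and periodic. For $\varepsilon>0$, consider the Markov chain
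$$
X_{n+1}=\varphi(X_n)+\varepsilon\xi_{n+1},
$$
where the $\xi_n$ are independent standard Gaussian vectors, independent of $X_0$.

Let $U$ be uniform on $Q$. Our only further hypothesis on $\varphi$ is:

> **(B)** The fractional part $V=\{\varphi(U)\}$ is uniform on $Q$ and independent of the integer part $K=\lfloor\varphi(U)\rfloor$.

**Theorem 1.** *Assume (B), and fix $v\in\mathbb R^d$. For every $\varepsilon>0$ and every initial law with $\mathbb E|X_0|^2<\infty$, the limit*
$$
\sigma_\varepsilon^2=\lim_{n\to\infty}\frac{\operatorname{Var}(v\cdot X_n)}{n}
$$
*exists and does not depend on the initial law. With $\sigma^2=\operatorname{Var}(v\cdot\lfloor\varphi(U)\rfloor)$ and $\sigma,\sigma_\varepsilon\ge0$, we have*
$$
|\sigma_\varepsilon-\sigma|\le\big(\sqrt{2\varepsilon}+\varepsilon\big)\,|v|.
$$
*In particular, $\sigma_\varepsilon^2\to\sigma^2$ as $\varepsilon\to0$.*

### Previous results

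An *expanding Bernoulli map*, as defined in [CIN, Section 2], is built from a finite Borel partition $E_1,\dots,E_M$ of $Q$ and points $o_i\in\mathbb Z^d$. It maps each $E_i$ bijectively onto $o_i+Q$, carrying normalized Lebesgue measure to Lebesgue measure, and is extended by $\varphi(x+k)=\varphi(x)+k$ for $k\in\mathbb Z^d$. Its displacement is bounded and periodic. It satisfies (B), because for Borel $A\subseteq Q$,
$$
\mathbb P(K=k,\ V\in A)=\sum_{i:\,o_i=k}|E_i|\,|A|=\mathbb P(K=k)\,|A|.
$$

For a class of piecewise affine maps of this kind, Iyer and Nolen [IN] proved that $\liminf_{\varepsilon\to0}\sigma_\varepsilon^2\ge c\sigma^2$ for some $c>0$, and that $\sigma_\varepsilon^2=O(|\ln\varepsilon|)$.

The best previous result I know is the main theorem of Cooperman, Iyer and Nolen [CIN]. It states that $\sigma_\varepsilon^2\to\sigma^2$ when the initial law is subgaussian and $\varphi$ is an expanding Bernoulli map that is piecewise $C^1$ and exponentially mixing on the torus. Their error bound is $C|v|^2\sqrt{\varepsilon|\ln\varepsilon|^3}$. They note that it suffices to assume $\varepsilon\tau_\varepsilon\to0$, where $\tau_\varepsilon$ is the mixing time of the chain on the torus.

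Their proof splits $X_n$ into a random walk, a sum of noise-induced boundary crossings, and a remainder. It controls the crossings by a decorrelation estimate and the bound $\tau_\varepsilon=O(|\ln\varepsilon|^3)$, imported from [FI, ILN]. It then passes to general initial laws by a coupling and subgaussian tail estimates. I know of no other proof of their theorem.

Stability of the asymptotic variance can also be obtained by spectral perturbation theory [KL, KHK]. That approach requires uniform estimates on transfer operators, which are not assumed here.

### What is new

Theorem 1 contains the main theorem of [CIN], and its proof uses none of the steps just listed. It is also stronger in three ways.

- The mixing and smoothness assumptions are removed. The map need not even be ergodic on the torus: an example is $\varphi(x_1,x_2)=(2x_1-\lfloor x_1\rfloor,\,x_2)$.
- The initial law needs only a second moment.
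- The error bound has no logarithm, and its constants are absolute.

The key new step is the exact identity (4) below. It rests on the independence in (B), which [CIN] used to identify their random walk. Step 1 is the classical corrector and martingale method [GL, KV], a version of which was applied to this problem in [IN]. Step 3 is an energy estimate in the spirit of [KV]. All three steps are proved in full.

## 2. Proof of Theorem 1

Fix $\varepsilon>0$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q)$, and put $\bar f=\int_Qf$ and $\|f\|_\infty=\sup|f|$. With $\xi$ a standard Gaussian vector, define
$$
Gf(x)=\mathbb E f(x+\varepsilon\xi),\qquad Pf=(Gf)\circ\varphi .
$$
Thus $P$ is the transition operator of the chain. Both operators act on bounded periodic Borel functions and preserve their means. For $G$ this follows from translation invariance. For $P$ it follows because, in addition, $V$ is uniform.

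### Step 1. The corrector

The periodized density $p$ of $\varepsilon\xi$ is bounded below by some $\delta=\delta(\varepsilon)\in(0,1)$. If $f$ is bounded and periodic with $\bar f=0$, then
$$
|Gf(x)|=\Big|\int_Q\big(p(y-x)-\delta\big)f(y)\,dy\Big|\le(1-\delta)\|f\|_\infty .
$$
Iterating gives Doeblin's bound, for every bounded periodic $f$:
$$
\|P^nf-\bar f\|_\infty\le(1-\delta)^n\|f-\bar f\|_\infty. \tag{1}
$$
We use (1) only at fixed $\varepsilon$, so the size of $\delta$ will not matter.

Let $b(x)=v\cdot(\varphi(x)-x)$, and define
$$
\chi=\sum_{n\ge0}(P^nb-\bar b),\qquad h(x)=v\cdot x+\chi(x).
$$
By (1), $\chi$ is bounded and periodic, and $\chi-P\chi=b-\bar b$. Since $Gh(x)=v\cdot x+G\chi(x)$, this equation says that
$$
h(x)+\bar b=Gh(\varphi(x))\qquad\text{for all }x\in\mathbb R^d. \tag{2}
$$
Hence $M_n=h(X_n)-h(X_0)-n\bar b$ is a martingale. Given the past, $M_{n+1}-M_n$ has variance $q(\varphi(X_n))$, where
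$$
\begin{aligned}
q(y)&=\operatorname{Var}h(y+\varepsilon\xi)\\
&=\varepsilon^2|v|^2+2\varepsilon\,\mathbb E\big[(v\cdot\xi)\chi(y+\varepsilon\xi)\big]+G(\chi^2)(y)-(G\chi(y))^2 .
\end{aligned}
$$
The function $q\circ\varphi$ is bounded and periodic, with mean $\bar q$. By (1),
$$
\frac1n\,\mathbb E M_n^2=\frac1n\sum_{j<n}\mathbb E\,q(\varphi(X_j))\longrightarrow\bar q .
$$
The difference $v\cdot X_n-n\bar b-M_n=h(X_0)-\chi(X_n)$ is bounded in $L^2(\mathbb P)$ uniformly in $n$. So $\sigma_\varepsilon^2$ exists and equals $\bar q$, whatever the initial law.

The second term of $q$ has mean $2\varepsilon\bar\chi\,\mathbb E[v\cdot\xi]=0$. Therefore
$$
\sigma_\varepsilon^2=\varepsilon^2|v|^2+a^2,\qquad\text{where}\quad a=\big(\|\chi\|^2-\|G\chi\|^2\big)^{1/2}. \tag{3}
$$
(The quantity under the root is nonnegative by Jensen's inequality.)

### Step 2. Take the variance of the corrector equation

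Put $x=U$ in (2). Since $\varphi(U)=K+V$ and $G\chi$ is periodic,
$$
h(U)+\bar b=v\cdot K+Gh(V).
$$
By (B), the two terms on the right are independent, so
$$
\operatorname{Var}h(U)=\sigma^2+\operatorname{Var}Gh(V).
$$
Let $s(x)=v\cdot\{x\}$. On $Q$ we have $h=s+\chi$ and $Gh=s+G\chi$, and these two functions have the same mean. As $U$ and $V$ are both uniform on $Q$, we obtain
$$
\boxed{\ \sigma^2=\|s+\chi\|^2-\|s+G\chi\|^2=a^2+2\langle s,\chi-G\chi\rangle .\ } \tag{4}
$$

### Step 3. Cauchy–Schwarz

On periodic functions, $G$ is diagonal in the Fourier basis, with eigenvalues $\lambda_k=e^{-2\pi^2\varepsilon^2|k|^2}\in(0,1]$. So the form $\mathcal E(f,g)=\langle f,g-Gg\rangle$ is symmetric and nonnegative. Since $1-\lambda_k\le1-\lambda_k^2$, we also have $\mathcal E(\chi,\chi)\le a^2$. By (4) and the Cauchy–Schwarz inequality for $\mathcal E$,
$$
|\sigma-a|\,(\sigma+a)=2|\mathcal E(s,\chi)|\le2a\sqrt{\mathcal E(s,s)} .
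$$
Thus $|\sigma-a|\le2\sqrt{\mathcal E(s,s)}$. By (3), $0\le\sigma_\varepsilon-a\le\varepsilon|v|$, so
$$
|\sigma_\varepsilon-\sigma|\le2\sqrt{\mathcal E(s,s)}+\varepsilon|v|. \tag{5}
$$

It remains to bound $\mathcal E(s,s)$, which does not involve $\varphi$. For fixed $t\in\mathbb R^d$, the variables $\{U_j+t_j\}-U_j$, for $j=1,\dots,d$, are independent. With $\theta=\{t_j\}$, the $j$-th one equals $\theta$ with probability $1-\theta$, and $\theta-1$ with probability $\theta$. It therefore has mean zero and variance $\theta(1-\theta)\le|t_j|$. This gives $\|s(\cdot+t)-s\|^2\le\sum_jv_j^2|t_j|$. A standard Gaussian has mean absolute value at most $1$, so
$$
\mathcal E(s,s)=\tfrac12\,\mathbb E\|s(\cdot+\varepsilon\xi)-s\|^2\le\tfrac12\,\varepsilon|v|^2 .
$$
Inserting this into (5) proves the theorem. $\qquad\blacksquare$

## 3. Two by-products

Nothing in this section is needed for Theorem 1.

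### A faster rate when the chain mixes quickly

As in [CIN], let $\tau_\varepsilon$ be the least $n$ such that the $n$-step transition density on the torus is within $1/2$ of the constant $1$ in $L^1$, for every starting point. Write $|v|_1=\sum_j|v_j|$.

**Proposition 2.** *Under (B),*
$$
|\sigma_\varepsilon^2-\sigma^2|\le\varepsilon^2|v|^2+8\,\varepsilon\tau_\varepsilon\,|v|_1\,\|b-\bar b\|_\infty .
$$

The corresponding bound in [CIN] is $O(\varepsilon\tau_\varepsilon+\sqrt{\varepsilon\tau_\varepsilon})$.

*Proof.* By (3), (4) and the symmetry of $G$,
$$
\sigma_\varepsilon^2-\sigma^2=\varepsilon^2|v|^2-2\langle s-Gs,\chi\rangle .
$$
The $j$-th two-valued variable in Step 3 has mean absolute value $2\theta(1-\theta)\le2|t_j|$. Hence $\|s-Gs\|_{L^1(Q)}\le2\varepsilon|v|_1$.

For bounded periodic $f$ of mean zero, we have $\|Pf\|_\infty\le\|f\|_\infty$ and $\|P^{\tau_\varepsilon}f\|_\infty\le\frac12\|f\|_\infty$. Hence $\|\chi\|_\infty\le2\tau_\varepsilon\|b-\bar b\|_\infty$. The claim follows from these two bounds. $\blacksquare$

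### Beyond Bernoulli maps

It is conjectured in [CIN] that, for general mixing maps, $\sigma_\varepsilon^2$ converges to the asymptotic variance of the noiseless system started from $U$. The proof above confirms this whenever the displacement has a martingale–coboundary decomposition of the following form, which goes back to Gordin [G].

**Theorem 3.** *Instead of (B), assume that $Tx=\{\varphi(x)\}$ preserves Lebesgue measure on $Q$. Assume also that there are $\eta,s\in L^2(Q)$ with*
$$
b-\bar b=\eta+s\circ T-s\quad\text{a.e.},\qquad\langle\eta,f\circ T\rangle=0\quad\text{for all }f\in L^2(Q). \tag{6}
$$
*Then, for every initial law with finite second moment,*
$$
\lim_{\varepsilon\to0}\lim_{n\to\infty}\frac{\operatorname{Var}(v\cdot X_n)}n=\|\eta\|^2=\lim_{n\to\infty}\frac{\operatorname{Var}(v\cdot\varphi^n(U))}n .
$$

*Proof.* Extend $s$ periodically. Step 1 used only the uniformity of $V$, so it still applies. Combining $\chi=b-\bar b+(G\chi)\circ T$ with (6) gives
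$$
s+\chi=\eta+(s+G\chi)\circ T .
$$
By Pythagoras' theorem, (4) holds with this $s$ and with $\sigma=\|\eta\|$. Hence (5) holds too. By dominated convergence,
$$
\mathcal E(s,s)=\sum_k(1-\lambda_k)|\hat s(k)|^2\to0\qquad(\varepsilon\to0),
$$
which proves the first equality.

For the second, sum (6) along the orbit of $U$:
$$
v\cdot\varphi^n(U)-n\bar b=\sum_{j<n}\eta(T^jU)+\big[v\cdot U+s(T^nU)-s(U)\big].
$$
The bracket is bounded in $L^2(\mathbb P)$ uniformly in $n$. By (6), the terms $\eta(T^jU)$ have mean zero and are pairwise orthogonal, so their sum has variance $n\|\eta\|^2$. $\blacksquare$

To check (6), let $L$ be the transfer operator, that is, the adjoint of $f\mapsto f\circ T$ on $L^2(Q)$. Then (6) holds whenever $s=\sum_{n\ge1}L^n(b-\bar b)$ converges in $L^2(Q)$. Indeed, $\eta=b-\bar b-s\circ T+s$ satisfies $L\eta=L(b-\bar b)-s+Ls=0$.

Another example is the shifted doubling map $\varphi(x)=2x-\lfloor x\rfloor-\frac12$, with $v=1$. Here $\lfloor\varphi(x)+\frac12\rfloor=\lfloor x+\frac12\rfloor$, so (6) holds with $\eta=0$ and $s(x)=\{x+\frac12\}$. Thus $\sigma_\varepsilon\to0$, as observed numerically in [CIN].

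For invertible $T$, condition (6) forces $\eta=0$. Theorem 3 therefore does not settle the conjecture in general.
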